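\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathAlphabet{\mathcal}{OMS}{cmsy}{m}{n}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\title{Blow-up of critical norms and Liouville theorems\\ for the supercritical SQG equation}
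\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the critical $\dot H^{2-\gamma}$ norm of a solution of the surface quasi-geostrophic equation with dissipation of order $0<\gamma<1$ must tend to infinity at a finite blow-up time. This holds for every critical Besov norm with finite third index, with a double logarithmic rate along a sequence of times. The proof zooms out on a regular solution, as Albritton and Barker did for the Navier-Stokes equations, and replaces Carleman inequalities by a comparison of two quadratic invariants. It also shows that an ancient solution is constant unless its critical norm diverges in the past.
\end{abstract}

\section{Introduction}

This paper concerns possible singularities of the dissipative surface quasi-geostrophic (SQG) equation in the plane,
\begin{equation}
\label{eq:sqg}
\p_t\theta+u\cdot\nabla\theta+\Lambda^\gamma\theta=0,\qquad u=\cR^\perp\theta=\nabla^\perp\Lambda^{-1}\theta,
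\end{equation}
where $\Lambda=(-\Delta)^{1/2}$. Since the work of Constantin, Majda, and Tabak~\cite{CMT}, SQG has served as a scalar model of three-dimensional fluid motion. For $\gamma=1$, global regularity was proven by Kiselev, Nazarov, and Volberg~\cite{KNV} and by Caffarelli and Vasseur~\cite{CV}. We treat the \emph{supercritical} range $0<\gamma<1$. Here the maximum principle is too weak for the scaling symmetry
\begin{equation}
\label{eq:scaling}
\theta^{(\lambda)}(x,t)=\lambda^{\gamma-1}\theta(\lambda x,\lambda^\gamma t),
\end{equation}
much as the energy is too weak for the Navier-Stokes equations. The scale-invariant spaces include
\begin{equation}
\label{eq:embeddings}
\dot H^{2-\gamma}=\dot B^{2-\gamma}_{2,2}\qquad\text{and}\qquad
\dot B^{1-\gamma+\frac2p}_{p,q}\hookrightarrow\dot B^{1-\gamma}_{\infty,q}\hookrightarrow\dot C^{1-\gamma}.
\end{equation}
The equation is locally well-posed at critical regularity~\cite{Miura,CMZ}, but the time of existence depends on the profile of the data and not only on its norm. The local theory therefore does not say whether a singularity can form while a critical norm stays bounded.

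For the Navier-Stokes equations, Escauriaza, Seregin, and {\v S}ver{\'a}k~\cite{ESS} proved that the $L^3$ norm cannot stay bounded at a blow-up time, and Seregin~\cite{Seregin} proved that it tends to infinity. Besov versions are in~\cite{GKP,Albritton}, and Tao~\cite{Tao} obtained a rate. These proofs rest on Carleman inequalities for the heat operator, applied to the vorticity away from the singularity. That step has no evident counterpart for~\eqref{eq:sqg}, because $\Lambda^\gamma$ couples the singular region to all of space.

The known criteria for~\eqref{eq:sqg} stop short of this endpoint. Constantin and Wu~\cite{CW} proved regularity in $L^\infty_tC^\sigma_x$ for $\sigma>1-\gamma$. Dong and Pavlovi{\'c}~\cite{DP1,DP2} reached the critical scaling, either with a finite time exponent or with \emph{continuity} in time with values in $C^{1-\gamma}$. Silvestre's estimate~\cite{SilvestreHolder} allows drifts in $L^\infty_tC^{1-\gamma}_x$, but it gives only a small H{\"o}lder exponent. To our knowledge, it has remained open whether a bound in $L^\infty_t\dot H^{2-\gamma}_x$ prevents blow-up. We show that a bound along a sequence of times is already enough:

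\begin{theorem}
\label{thm:blowup}
Let $0<\gamma<1$ and $\theta_0\in H^4(\R^2)$, and suppose that the corresponding solution of~\eqref{eq:sqg} has maximal time of existence $T^*<\infty$. Let $X=\dot H^{2-\gamma}$ or, more generally, $X=\dot B^{1-\gamma+2/p}_{p,q}$ with $1\le p\le\infty$ and $1\le q<\infty$. Then
\begin{equation}
\label{eq:fulllimit}
\lim_{t\uparrow T^*}\norm{\theta(\cdot,t)}_X=\infty.
\end{equation}
Moreover, for some $c>0$ depending only on $\gamma$,
\begin{equation}
\label{eq:rate}
\limsup_{t\uparrow T^*}\frac{\norm{\theta(\cdot,t)}_X}{\big(\log\log\frac1{T^*-t}\big)^c}=\infty.
\end{equation}
\end{theorem}

In Theorem~\ref{thm:holder}, we show that a bound in $\dot C^{1-\gamma}$ along a sequence of times also suffices, provided that $\theta(\cdot,T^*)$ has modulus of continuity $o(r^{1-\gamma})$. At a first blow-up time, this contains the $C_tC^{1-\gamma}_x$ criterion.

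Our starting point is the idea of Albritton and Barker~\cite{AB} to zoom out on a regular solution. Seen from far away, any non-trivial feature looks like a singularity, and the persistence of singularities of Rusin and {\v S}ver{\'a}k~\cite{RS} prevents it from disappearing in the limit. Backward uniqueness then forces the solution at the final time to be of critical size at the large scale. We apply this reasoning shortly before $T^*$. The critical norm is needed at only one earlier time, and summing over scales, as in~\cite{Tao,BP}, gives~\eqref{eq:rate}.

The main new ingredient is a substitute for backward uniqueness. For a decaying solution, the nonlinearity conserves both $\cE=\norm{\theta}_{L^2}^2$ and $\cH=\norm{\theta}_{\dot H^{-1/2}}^2$. Hence, by H{\"o}lder's inequality in frequency,
\begin{equation}
\label{eq:model}
(\log\cE)'\le-2(\cE/\cH)^\gamma\le(\log\cH)'.
\end{equation}
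The quotient $\cE/\cH$ does not increase, and so $\cH$ cannot vanish in finite time.\footnote{The use of such quotients for backward uniqueness is classical~\cite{BT}. The corresponding monotonicity of enstrophy over energy is well known for the two-dimensional Navier-Stokes equations, see~\cite{CFKM}.} Our rescaled solutions obey no uniform $L^2$ bound and may grow like $|x|^{1-\gamma}$. We show that smallness at the final time removes this growth, and we prove a weighted form of~\eqref{eq:model} whose constants depend only on the supremum of the solution.

The same argument gives the SQG counterpart of~\cite[Theorem 1.2]{AB}. Classical solutions are allowed to grow at spatial infinity, see Definition~\ref{def:classical}.

\begin{theorem}
\label{thm:liouville}
Let $0<\gamma<1$ and $1\le q<\infty$. If $\theta$ is a classical solution on $\R^2\times\,]-\infty,0[$ and
\begin{equation}
\liminf_{t\to-\infty}\norm{\theta(\cdot,t)}_{\dot B^{1-\gamma}_{\infty,q}}<\infty,
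\end{equation}
then $\nabla\theta\equiv0$.
\end{theorem}

A version in $\dot C^{1-\gamma}$ is given in Theorem~\ref{thm:generalliouville}. We do not exclude singularities that are merely bounded in $L^\infty_t\dot C^{1-\gamma}_x$. As for the Navier-Stokes equations in $L^\infty_tL^{3,\infty}_x$, this would require ruling out general discretely self-similar blow-up.

\section{Preliminaries}

Throughout, constants $C$ depend only on $\gamma$, and
\begin{equation}
\alpha=1-\gamma,\qquad\beta=1-\gamma/2.
\end{equation}
We write $\theta(t)=\theta(\cdot,t)$, $\br{x}=(1+|x|^2)^{1/2}$, $x^\perp=(-x_2,x_1)$, $\delta_hf=f(\cdot+h)-f$, and
\begin{equation}
\osc(f,r)=\sup_{|h|\le r}\norm{\delta_hf}_{L^\infty},\qquad[f]_\sigma=\sup_{r>0}r^{-\sigma}\osc(f,r).
\end{equation}
Under~\eqref{eq:scaling}, $[\theta]_\alpha$ is invariant and $[\theta]_\beta$ is multiplied by $\lambda^{\gamma/2}$. We use the standard seminorm
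\begin{equation}
\label{eq:besov}
\norm{f}_{\dot B^\alpha_{\infty,q}}^q=\int_0^\infty\big(r^{-\alpha}\osc(f,r)\big)^q\,\frac{dr}r.
\end{equation}
Since $\osc(f,r)$ increases with $r$, this seminorm controls $[f]_\alpha$. When it is finite, $r^{-\alpha}\osc(f,r)\to0$ both as $r\to0$ and as $r\to\infty$.

For a kernel $\psi$, let $\psi^r=r^{-2}\psi(\cdot/r)$. Fix a mollifier $0\le\eta\in C_0^\infty(B(1))$ and set $f_r=\eta^r*f$. Then $\norm{\nabla^nf_r}_{L^\infty}\le Cr^{-n}\osc(f,r)$ for $n=1,2$. Fix also a radial cut-off $\chi\in C_0^\infty(B(4))$ with $\chi\equiv1$ on $B(2)$. With $\cK=\nabla^\perp(2\pi|y|)^{-1}$, we set
\begin{equation}
\Lambda^\gamma\phi(x)=c_\gamma\int\frac{\phi(x)-\phi(x-y)}{|y|^{2+\gamma}}\,dy,\qquad
\cR^\perp\phi=\lim_{R\to\infty}\mathrm{p.v.}\,\big(\chi(\cdot/R)\cK\big)*\phi.
\end{equation}
Both make sense for $\phi=\delta_h\theta$ if $\theta$ is Lipschitz and $[\theta]_\alpha<\infty$. For the second, move $\delta_h$ onto the kernel.

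\begin{definition}[Classical solution]
\label{def:classical}
Let $I$ be an interval. A function $\theta\in C^1(\R^2\times I)$ is a \emph{classical solution} on $I$ if $[\theta(t)]_\alpha+\norm{\nabla\theta(t)}_{W^{1,\infty}}$ is locally bounded on $I$ and there is a continuous vector field $u$ such that, for all $h\in\R^2$,
\begin{equation}
\label{eq:differences}
\delta_h(\p_t\theta+u\cdot\nabla\theta)+\Lambda^\gamma\delta_h\theta=0,\qquad\delta_hu=\cR^\perp\delta_h\theta.
\end{equation}
\end{definition}

This is~\eqref{eq:sqg} modulo functions of time. To describe the velocity, we split
\begin{equation}
\frac1{2\pi|x|}=G+\Gamma,\qquad G=\frac{e^{-|x|}}{2\pi|x|},\qquad\text{and set}\quad Kf=\nabla^\perp G*f.
\end{equation}
Convolution with $G$ has symbol $\br{\xi}^{-1}$. The kernel $\nabla^2\Gamma$ has mean zero and is bounded by $C|x|^{-1}\br{x}^{-2}$. From~\eqref{eq:differences},
\begin{equation}
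\label{eq:gradu}
\nabla u=G*\nabla\nabla^\perp\theta+(\nabla\nabla^\perp\Gamma)*\theta.
\end{equation}
Thus $u$ is divergence free and Lipschitz in space, locally uniformly in time.

The only result on~\eqref{eq:sqg} that we quote is the following. It combines the standard local theory with the theorem of Constantin and Wu~\cite{CW}; see also~\cite{DP2}.

\begin{proposition}[Subcritical continuation]
\label{pro:continuation}
For $\theta_0\in H^4(\R^2)$, there is a unique maximal solution $\theta\in C([0,T^*[;H^4)$, and its $L^2$ norm does not increase. If $T^*<\infty$, then $\sup_{t<T^*}[\theta(t)]_\sigma=\infty$ for every $1-\gamma<\sigma<1$.
\end{proposition}

These solutions are classical on $[0,T^*[$.

The next lemma is a variant of the method of moduli of continuity~\cite{KNV}. Moduli with a shrinking jump at the origin were introduced by Kiselev~\cite{Kiselev} to prove eventual regularity (see also~\cite{SilvestreEventual,Dabkowski}). Our use of the dissipation follows~\cite{ConstantinVicol,CZV}. We allow for growth at infinity, and we keep track of the extra damping available when a mollification of $\theta$ is nearly constant.

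\begin{lemma}[Maximum principle]
\label{lem:barrier}
There exist $0<c_0\le1$ and $C_0>0$, depending only on $\gamma$, with the following property. Let $\theta$ be a classical solution on $[t_0,t_1]$, let $\sigma\in\{\alpha,\beta\}$, and let $A,a\in C^1([t_0,t_1])$ be positive. Suppose that, for each $t$ and each $\ell\ge a(t)$,
\begin{equation}
\label{eq:barriercondition}
\frac{A'}A-\frac{|a'|}\ell+c_0d^{-\gamma}\ge C_0P^2\ell^{-\gamma}+\frac12,\qquad P:=A\ell^{\sigma-\alpha},
\end{equation}
holds either with $d=\ell$ or with some $0<d<\ell$ such that
\begin{equation}
\label{eq:admissible}
\norm{\nabla\theta_d(t)}_{L^\infty}\le\tfrac14A\ell^{\sigma-1}.
\end{equation}
If $\osc(\theta(t_0),\rho)\le\frac12A(t_0)(\rho+a(t_0))^\sigma$ for all $\rho>0$, then
\begin{equation}
\label{eq:barrier}
\osc(\theta(t),\rho)\le A(t)(\rho+a(t))^\sigma\quad\text{for all }\rho>0\text{ and }t\in[t_0,t_1].
\end{equation}
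\end{lemma}

\begin{proof}
For two distinct trajectories $x(t)$ and $x(t)+h(t)$ of $u$, set
\[
\ell=|h|+a,\qquad\Omega=A\ell^\sigma,\qquad\phi=\delta_h\theta(t),\qquad Q=\phi(x)/\Omega.
\]
By~\eqref{eq:differences},
\begin{equation}
\label{eq:Qprime}
Q'=-\frac{\Lambda^\gamma\phi(x)}\Omega-Q\Big(\frac{A'}A+\sigma\frac{\ell'}\ell\Big),\qquad|\ell'|\le|\delta_hu(x)|+|a'|.
\end{equation}
The bounds in Definition~\ref{def:classical} show that $Q$ and $Q'$ are bounded uniformly over all pairs of trajectories. Hence $\sup Q$ is continuous in time, and initially it is at most $1/2$. Suppose that it first equals $1$ at time $t_*$, so that~\eqref{eq:barrier} holds on $[t_0,t_*]$. We will find $0<\nu<1/2$, independent of the pair, such that $Q'<0$ whenever $t\le t_*$ and $Q\ge1-\nu$. Then $Q\le1-\nu$ up to time $t_*$, which is a contradiction.

Assume $Q\ge1-\nu$, and define
\[
\cD=c_\gamma\int\frac{|\phi(x)-\phi(x-y)|}{|y|^{2+\gamma}}\,dy.
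\]
We have $\phi(x)-\phi(x-y)\ge-\min(\nu\Omega,2\norm{\nabla\theta}_{L^\infty}|y|)$. Since $\gamma<1$ and $\Omega$ is bounded below,
\begin{equation}
\label{eq:almostmax}
\Lambda^\gamma\phi(x)\ge\cD-C(\nu\Omega)^{1-\gamma}\norm{\nabla\theta}_{L^\infty}^\gamma=\cD-o(1)\,\Omega,
\end{equation}
where $o(1)\to0$ uniformly as $\nu\to0$.

For any $d>0$, we have $|\phi(x)-\phi_d(x)|\le Cd^\gamma\cD$. If~\eqref{eq:admissible} holds, then $|\phi_d|\le\Omega/4$, while $\phi(x)\ge\Omega/2$. Moreover, \eqref{eq:barrier} implies~\eqref{eq:admissible} when $d$ is a large fixed multiple of $\ell$, because $\sigma<1$. Therefore, for a suitable $c_0$ and either choice of $d$ in the statement,
\begin{equation}
\label{eq:damping}
\cD\ge4c_0d^{-\gamma}\Omega.
\end{equation}

To estimate $\delta_hu=\cR^\perp\phi$, split $\cK$ with the cut-off $\chi(\cdot/\ell)$. The inner kernel is odd, so for any $0<s\le\ell$ it contributes at most
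\[
C\int_{|y|<4\ell}\frac{|\phi(x)-\phi(x-y)|}{|y|^2}\,dy\le Cs^\gamma\cD+C\Omega\log\frac{4\ell}s.
\]
In the outer part, we move $\delta_h$ onto the kernel and obtain the bound
\[
C|h|\int_{|y|>\ell}|y|^{-3}|\theta(x-y)-\theta(x)|\,dy\le C\Omega.
\]
Note that $\Omega/\ell=P\ell^{-\gamma}$. Choosing $(\ell/s)^\gamma=1+2CP$ and using Young's inequality, we find
\begin{equation}
\label{eq:strain}
\frac{|\delta_hu(x)|}\ell\le\frac\cD{2\Omega}+CP(1+P)\ell^{-\gamma}\le\frac\cD{2\Omega}+c_0\ell^{-\gamma}+C_0P^2\ell^{-\gamma}.
\end{equation}
Since $d\le\ell$, \eqref{eq:Qprime}--\eqref{eq:strain} and~\eqref{eq:barriercondition} give $Q'\le-1/2+o(1)$, as required.
\end{proof}

When $\sigma=\beta$, we have $P^2\ell^{-\gamma}=A^2$. In this case we always take
\begin{equation}
\label{eq:choiceofA}
A=e^{\kappa(t-t_0)},\qquad\kappa=4C_0+2,\qquad t_1-t_0\le\tau_0:=\kappa^{-1}\log2.
\end{equation}
Then $1\le A\le2$, and~\eqref{eq:barriercondition} follows from
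\begin{equation}
\label{eq:simplecondition}
|a'|/\ell\le1+c_0d^{-\gamma}.
\end{equation}

\begin{lemma}[Forward estimates]
\label{lem:forward}
Let $\theta$ be a classical solution on $[t_0,t_1]$.
\begin{enumerate}
\item[(i)] If $[\theta(t_0)]_\alpha\le M$ with $M\ge2$, and $t_1-t_0\le1$, then $\osc(\theta(t_1),\rho)\le M^C(1+\rho)^\alpha$ for all $\rho>0$.
\item[(ii)] If $[\theta(t_0)]_\beta\le N$ with $N>0$, and $t_1-t_0\le\tau_0/(4N^2)$, then $[\theta(t_1)]_\beta\le4N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use Lemma~\ref{lem:barrier} with $\sigma=\alpha$, $P=A=2Me^{t-t_0}$, and the constant $a$ given by $a^\gamma=2C_0(2eM)^2$. For (ii), rescale so that $N=1/2$, use~\eqref{eq:choiceofA} with $a$ constant, and let $a\to0$.
\end{proof}

By (ii) and Proposition~\ref{pro:continuation}, a solution with $T^*<\infty$ satisfies
\begin{equation}
\label{eq:leray}
[\theta(t)]_\beta\ge C^{-1}(T^*-t)^{-1/2}\quad\text{for all }0\le t<T^*.
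\end{equation}

The following plays the role of the persistence of singularities in~\cite{RS,AB}. It says that a large subcritical norm, however small the scale that carries it, must have been visible at a fixed resolution.

\begin{proposition}[Persistence of singularities]
\label{pro:persistence}
Let $M\ge2$ and $0<\tau\le\tau_0$. There exist $r,\mu\in[(\tau/M)^C,1]$ with the following property. If $\theta$ is a classical solution on $[-\tau,0]$ with
\begin{equation}
\osc(\theta(-\tau),\rho)\le M(1+\rho)^\alpha\text{ for all }\rho>0\quad\text{and}\quad[\theta(0)]_\beta>2,
\end{equation}
then $|\nabla\theta_r(x_0,s)|>\mu$ for some $x_0\in\R^2$ and $s\in[-\tau,0]$.
\end{proposition}

\begin{proof}
Define
\[
a_0=(2M)^{2/\gamma},\qquad r=\Big(\frac{\gamma c_0\tau}{4M}\Big)^{2/\gamma},\qquad\ell_0=a_0r^{-\gamma},\qquad\mu=\frac1{4\ell_0},
\]
and suppose that $|\nabla\theta_r|\le\mu$ everywhere. By the choice of $a_0$, we have $\osc(\theta(-\tau),\rho)\le\frac12(\rho+a_0)^\beta$. The solution of $a'=-\frac{c_0}2a(a^{-\gamma}+r^{-\gamma})$ starting from $a_0$ reaches zero after the time
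\[
\frac{2r^\gamma}{\gamma c_0}\log\Big(1+\frac{a_0^\gamma}{r^\gamma}\Big)\le\frac2{\gamma c_0}(ra_0)^{\gamma/2}=\tau.
\]
Slowing it down, we obtain a decreasing function $a$, positive on $[-\tau,0[$, with
\[
a(-\tau)=a_0,\qquad a(0)=0,\qquad|a'|\le c_0\,a\min(a,r)^{-\gamma}.
\]
The last expression increases with $a$. Hence $|a'|\le\ell_0$, and $|a'|/\ell\le c_0\min(\ell,r)^{-\gamma}$ for $\ell\ge a$. So~\eqref{eq:simplecondition} holds with $d=\ell$ if $\ell\le r$ or $\ell\ge\ell_0$. If $r<\ell<\ell_0$, it holds with $d=r$, which satisfies~\eqref{eq:admissible} because $\mu\le\frac14\ell^{\beta-1}$. We apply Lemma~\ref{lem:barrier} on $[-\tau,t_1]$ and let $t_1\uparrow0$. This gives $[\theta(0)]_\beta\le2$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:blowup}}

Both main theorems follow by zooming out and applying the next statement.

\begin{theorem}[One-scale criterion]
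\label{thm:onescale}
There exists $C_*\ge1$, depending only on $\gamma$, with the following property. Let $M\ge2$ and $\epsilon(M)=\exp(-M^{C_*})$. If $\theta$ is a classical solution on $[-1,0]$ with
\begin{equation}
[\theta(-1)]_\alpha\le M\quad\text{and}\quad\osc(\theta(0),1)\le\epsilon(M),
\end{equation}
then $[\theta(0)]_\beta\le2$.
\end{theorem}

We first show that smallness at the final time removes the spatial growth over a long range of scales. A similar gain at low frequencies is familiar from supercritical dispersive equations, see~\cite{KV}.

\begin{lemma}[Large scales]
\label{lem:largescales}
Let $M\ge2$ and $\epsilon\ge0$. If $\theta$ is a classical solution on $[-1,0]$ with $[\theta(-1)]_\alpha\le M$ and $\osc(\theta(0),1)\le\epsilon$, then
\begin{equation}
\label{eq:omega}
\omega(R):=\sup_{-1\le t\le0}\osc(\theta(t),R)\le M^C(1+\epsilon R)\quad\text{for all }R>0.
\end{equation}
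Moreover, for $L\ge1$, the function $\vartheta=\theta-\theta_L$ satisfies
\begin{equation}
\label{eq:highpass}
\p_t\vartheta+u\cdot\nabla\vartheta+\Lambda^\gamma\vartheta=F,\qquad\sup_{x,t}\norm{F(t)}_{L^2(B(x,1))}\le M^C\omega(L)L^{-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:forward}, $\omega(\rho)\le M_1(1+\rho)^\alpha$ with $M_1=M^C$. This implies
\begin{equation}
\label{eq:meanosc}
\rho^{-1}\norm{u-u_\rho(x)}_{L^2(B(x,\rho))}\le CM_1\rho^\alpha\quad\text{for }\rho\ge1.
\end{equation}
Indeed, split $\theta-\theta(x)$ with the cut-off $\chi((\cdot-x)/\rho)$. The velocity of the inner part has $L^2$ norm at most $CM_1\rho^{1+\alpha}$. That of the outer part has gradient at most $CM_1\rho^{\alpha-1}$ on $B(x,\rho)$.

Let $\mathfrak m$ be a compactly supported finite measure of total mass zero. Integrating~\eqref{eq:differences} in $h$ gives
\begin{equation}
\label{eq:filtered}
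\p_t(\mathfrak m*\theta)+\mathfrak m*(u\cdot\nabla\theta)+\Lambda^\gamma(\mathfrak m*\theta)=0.
\end{equation}
For $\psi\in C_0^\infty(B(1))$ and $e\in\R^2$, we integrate by parts, as in~\cite{CET}, to obtain
\begin{equation}
\label{eq:CET}
\begin{aligned}
\big|\psi^\rho*\big((u-e)\cdot\nabla\theta\big)(x)\big|&=\Big|\int\nabla\psi^\rho(x-y)\cdot(u(y)-e)\,(\theta(y)-\theta(x))\,dy\Big|\\
&\le C_\psi\,\omega(\rho)\,\rho^{-3}\int_{B(x,\rho)}|u-e|\,dy.
\end{aligned}
\end{equation}

Let $\rho\ge1$, and let $\psi$ be $-\div(x\eta)$ or $\p_j\eta$. These have mean zero, and $\psi^\rho*\theta$ equals $\rho\p_\rho\theta_\rho$ or $\rho\p_j\theta_\rho$, respectively. Since $|\psi^\rho*\theta|+\rho|\nabla\psi^\rho*\theta|\le C\omega(\rho)$, we have $|\Lambda^\gamma(\psi^\rho*\theta)|\le C\rho^{-\gamma}\omega(\rho)$. Thus~\eqref{eq:meanosc}--\eqref{eq:CET}, with $e=u_\rho(x)$, give
\[
|(\p_t+u_\rho\cdot\nabla)(\psi^\rho*\theta)|\le CM_1\rho^{-\gamma}\omega(\rho).
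\]
We integrate along the trajectories of $u_\rho$ from time zero, where $\osc(\theta(0),\rho)\le2\epsilon\rho$. This yields
\[
|\rho\p_\rho\theta_\rho|+\rho|\nabla\theta_\rho|\le C\epsilon\rho+CM_1\rho^{-\gamma}\omega(\rho)\quad\text{on }\R^2\times[-1,0].
\]
For $R\ge\rho_0\ge1$, write $\theta=(\theta-\theta_{\rho_0})-\int_{\rho_0}^R\p_\rho\theta_\rho\,d\rho+\theta_R$. Then
\[
\omega(R)\le2\omega(\rho_0)+C\epsilon R+CM_1\rho_0^{-\gamma}\omega(R).
\]
The choice $\rho_0^\gamma=2CM_1$ proves~\eqref{eq:omega}.

Finally, \eqref{eq:filtered}, with $\mathfrak m$ the Dirac mass minus $\eta^L$, gives the equation in~\eqref{eq:highpass} with $F=(u\cdot\nabla\theta)_L-u\cdot\nabla\theta_L$. Summing~\eqref{eq:meanosc} over dyadic scales shows that $|u_{2L}-u_1|\le CM_1L^\alpha$. For $x\in B(x_1,1)$, we use~\eqref{eq:CET} with $e=u(x)$, and~\eqref{eq:meanosc} on $B(x_1,2L)$, to get
\[
|F(x)|\le CL^{-1}\omega(L)\big(|u(x)-u_1(x_1)|+M_1L^\alpha\big).
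\]
The estimate for $F$ now follows from~\eqref{eq:meanosc} with $\rho=1$.
\end{proof}

To localize~\eqref{eq:model}, we use the weight
\begin{equation}
w=\br{x}^{-1-\gamma/2}\in L^2(\R^2),\qquad\zeta=\nabla w/w,\qquad|\nabla^n\zeta|\le C_n\br{x}^{-1-n}.
\end{equation}
Sobolev norms are $\norm{f}_{H^s}=\norm{(1-\Delta)^{s/2}f}_{L^2}$, and $(\cdot,\cdot)$ is the $L^2$ inner product. In particular, $\norm{f}_{H^{-1/2}}^2=(G*f,f)$. Part (iii) of the next lemma is the commutator structure of the SQG nonlinearity used by Resnick~\cite{Resnick} and Marchand~\cite{Marchand}.

\begin{lemma}[Commutator estimates]
\label{lem:commutators}
\leavevmode
\begin{enumerate}
\item[(i)] The operator $Bf=\Lambda^\gamma f-w\Lambda^\gamma(f/w)$ is bounded on $L^2$ and on $H^{-1/2}$.
\item[(ii)] Let $m(x,y)$ be smooth, and suppose that its derivatives of orders $0$, $1$, $2$ are bounded by $C\br{x-y}^C$. Let $T$ have kernel $m(x,y)G(x-y)$, or kernel $m(x,y)\p_jG(x-y)$ with $m(x,x)=0$. Then $T:L^p\to W^{1,p}$ for $1<p<\infty$, and $T:H^{-1/2}\to H^{1/2}$.
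\item[(iii)] If $V\in C^{1-\gamma/4}(\R^2;\R^2)$ and $f\in L^2$, then $|(f,V\cdot Kf)|\le C\norm{V}_{C^{1-\gamma/4}}\norm{f}_{H^{-\beta/2}}^2$.
\item[(iv)] If $b$ is Lipschitz and divergence free and $f\in C_0^1$, then $|(G*f,b\cdot\nabla f)|\le\norm{\nabla b}_{L^\infty}\norm{f}_{H^{-1/2}}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=x-y$, and note that $|\nabla^nG(z)|\le C|z|^{-1-n}e^{-|z|/2}$ for $n\le2$.

(i) The kernel of $B$ is $c_\gamma(w(x)/w(y)-1)|z|^{-2-\gamma}$. Since $\br{y}\le\br{x}+|z|$, it is bounded by
\[
C\min(|z|,1)|z|^{-2-\gamma}+Cw(x)w(z).
\]
The first term is an integrable convolution kernel, and the second is Hilbert-Schmidt. The same bound holds after applying $\nabla_x+\nabla_y$ to the kernel, which replaces the bracket by $(\zeta(x)-\zeta(y))w(x)/w(y)$. Hence $B^*$ is bounded on $L^2$ and on $H^1$. The claim follows by interpolation and duality.

(ii) Expand $m$ in $y$ about $x$, to order zero in the first case and to order one in the second. The leading term is a convolution with $G$ or $z_i\p_jG$, followed by multiplication by a $W^{1,\infty}$ function. These convolutions have smooth symbols of order $-1$, so they map $L^p$ to $W^{1,p}$. The remaining kernel and its gradient in $x$ are bounded by $C|z|^{-1}e^{-|z|/4}\in L^1$. This proves the first claim. As $T^*$ has the same form, $T$ also maps $H^{-1}$ to $L^2$, and we interpolate.

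(iii) Let $\sigma=1-\gamma/4$ and $\norm{V}_{C^\sigma}=1$. Since $K$ is antisymmetric, $2(f,V\cdot Kf)=(f,Tf)$, where $T$ has the symmetric kernel
\[
k(x,y)=(V(x)-V(y))\cdot\nabla^\perp G(z),\qquad|k|\le C|z|^{\sigma-2}e^{-|z|/2}.
\]
Let $|h|\le1$. For $|z|\ge2|h|$, we have $|k(x+h,y)-k(x,y)|\le C|h|^\sigma|z|^{-2}e^{-|z|/4}$. For $|z|<2|h|$, we estimate the two terms separately. Young's inequality gives
\[
\norm{Tf}_{L^2}\le C\norm{f}_{L^2},\qquad\norm{\delta_hTf}_{L^2}\le C|h|^\sigma\log(2/|h|)\norm{f}_{L^2}.
\]
Since $\beta<\sigma$, $T$ maps $L^2$ to $H^\beta$. By symmetry and interpolation, it maps $H^{-\beta/2}$ to $H^{\beta/2}$.

(iv) Let $\Phi_s$ be the flow of $b$. Composition with $\Phi_s$ is unitary on $L^2$ and has norm at most $\exp(|s|\norm{\nabla b}_{L^\infty})$ on $H^1$. By interpolation and duality, the same bound holds on $H^{-1/2}$. Now differentiate $\norm{f\circ\Phi_s}_{H^{-1/2}}^2$ at $s=0$.
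\end{proof}

We can now prove the substitute for backward uniqueness. No bound on $\nabla\vartheta$ enters its conclusion.

\begin{proposition}[Backward stability]
\label{pro:backward}
Let $M\ge2$, $-M^{-3}\le s\le0$, and $\delta\ge0$. Suppose that $\vartheta\in C^1(\R^2\times[s,0])$ has bounded spatial gradient and solves
\begin{equation}
\p_t\vartheta+(b+K\vartheta)\cdot\nabla\vartheta+\Lambda^\gamma\vartheta=F,
\end{equation}
where $b$ is continuous and divergence free, $b(0,t)=0$, and
\begin{equation}
\norm{\vartheta}_{L^\infty}+\norm{\nabla b}_{L^\infty}\le M,\qquad\sup_t\norm{wF(t)}_{L^2}\le\delta.
\end{equation}
Let $\cH(t)=\norm{w\vartheta(t)}_{H^{-1/2}}^2$. If $\cH(s)>0$, then
\begin{equation}
\label{eq:backward}
\cH(0)+\delta^2\ge\exp\big(-CM^2/\cH(s)\big).
\end{equation}
\end{proposition}

\begin{proof}
Since $x\ge e^{-1/x}$ for $x>0$, we may assume that $\cH(s)>\delta^2$. Let $t_*$ be the first time at which $\cH=\delta^2$, or $t_*=0$ if there is none. It suffices to bound $\cH$ from below on $[s,t_*[$ by the right-hand side of~\eqref{eq:backward}. On this interval, set $f=w\vartheta\in H^1$, $v=K\vartheta$, $p=8/\gamma$, and
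\[
\cE=\norm{f}_{L^2}^2,\qquad N=\cE/\cH,\qquad Y=\norm{f}_{H^{\gamma/2}}^2/\cE,\qquad Z=\cE^{2/p}.
\]
Then $N\ge1$, $\cE\le CM^2$, and $Z\le CM$. H{\"o}lder's inequality in frequency gives, with constant one,
\begin{equation}
\label{eq:interpolation}
N^\gamma\le Y,\qquad\norm{f}_{H^{(\gamma-1)/2}}^2\le N^\gamma\cH,\qquad\norm{f}_{H^{-\beta/2}}^2\le N^{\gamma/2}\cH,\qquad\norm{f}_{H^{\gamma/4}}^2\le Y^{1/2}\cE.
\end{equation}

\textbf{Linear terms}. The function $f$ solves
\begin{equation}
\label{eq:feq}
\p_tf+b\cdot\nabla f=-\Lambda^\gamma f+Bf+(b\cdot\zeta)f+wF-w\,v\cdot\nabla\vartheta,
\end{equation}
whose right-hand side belongs to $L^\infty_tL^2_x$. Since $|b|\le M|x|$, we have $\norm{b\cdot\zeta}_{W^{1,\infty}}\le CM$. We test~\eqref{eq:feq} with $f$ and with $G*f$.\footnote{To justify this, work first with $\chi(\cdot/R)f$, to which Lemma~\ref{lem:commutators}(iv) applies. The additional term $f\,b\cdot\nabla[\chi(\cdot/R)]$ is bounded by $CM|f|\mathbf 1_{|x|>R}$ and tends to zero in $L^2$. It follows that $\cE$ and $\cH$ are Lipschitz in time and that the inequalities hold almost everywhere.} Using Lemma~\ref{lem:commutators}(i) and (iv), the bounds $0\le\br{\xi}^\gamma-|\xi|^\gamma\le1$, and $\delta^2\le\cH\le\cE$, we obtain
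\begin{equation}
\label{eq:balances}
\tfrac12\cE'\le(-Y+CM)\cE+I_1,\qquad\tfrac12\cH'\ge(-N^\gamma-CM)\cH+I_2.
\end{equation}
Here, after an integration by parts,
\[
I_1=\int(v\cdot\zeta)f^2\,dx,\qquad I_2=\int f\,v\cdot\big(\nabla G*f+\zeta\,G*f\big)\,dx.
\]

\textbf{Nonlinear terms}. Let $g=\vartheta/\br{x}$. Since $p>2+\gamma$, we have $\norm{g}_{L^p}^p\le M^{p-2}\cE$, and hence
\begin{equation}
\label{eq:g}
\norm{g}_{L^p}\le MZ^{1/2}.
\end{equation}
The operator $K$ is bounded on $L^p$. Lemma~\ref{lem:commutators}(ii), with $m=\br{y}/\br{x}-1$, therefore gives $\norm{v/\br{x}}_{L^p}\le C\norm{g}_{L^p}$. By the embedding $H^{\gamma/4}\hookrightarrow L^{2p/(p-1)}$ and~\eqref{eq:interpolation},
\begin{equation}
\label{eq:I1}
|I_1|\le CM(ZY)^{1/2}\cE.
\end{equation}

For $I_2$, define $Sf=wK(f/w)-Kf$, so that $wv=Kf+Sf$. Then
\[
\nabla G*f=-(Kf)^\perp=-wv^\perp+(Sf)^\perp.
\]
The first term on the right is orthogonal to $v$. This cancellation, which reflects the conservation of the $\dot H^{-1/2}$ norm, gives
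\begin{equation}
I_2=\big(f,V\cdot(Kf+Sf)\big),\qquad V=w^{-1}\big((Sf)^\perp+\zeta\,G*f\big).
\end{equation}
The field $V$ is obtained from $g$ by operators with kernels $-m_1\nabla G(x-y)$ and $m_2G(x-y)$, where
\[
m_1=\br{y}\Big(1-\frac{w(y)}{w(x)}\Big),\qquad m_2=\br{y}\zeta(x)\frac{w(y)}{w(x)}.
\]
Both satisfy the hypotheses of Lemma~\ref{lem:commutators}(ii), because $|\nabla^nw|\le C_n\br{x}^{-n}w$ and $\br{y}/\br{x}\le2\br{x-y}$. By Morrey's inequality and~\eqref{eq:g},
\[
\norm{V}_{C^{1-\gamma/4}}\le C\norm{V}_{W^{1,p}}\le CMZ^{1/2}.
\]
The same lemma, with $m=w(x)/w(y)-1$, gives $\norm{Sf}_{H^{1/2}}\le C\cH^{1/2}$. Functions in $C^{1-\gamma/4}$ are multipliers on $H^{1/2}$, since $1-\gamma/4>1/2$. This handles $(f,V\cdot Sf)$. For $(f,V\cdot Kf)$, we use Lemma~\ref{lem:commutators}(iii) and~\eqref{eq:interpolation}. Altogether,
\begin{equation}
\label{eq:I2}
|I_2|\le CMZ^{1/2}N^{\gamma/2}\cH\le CM(ZY)^{1/2}\cH.
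\end{equation}

\textbf{Conclusion}. Combining~\eqref{eq:balances}, \eqref{eq:I1}, and~\eqref{eq:I2}, we find
\begin{equation}
\label{eq:odes}
(\log\cE)'\le-2Y+\Theta,\qquad(\log\cH)'\ge-2N^\gamma-\Theta,\qquad\Theta=CM\big(1+(ZY)^{1/2}\big).
\end{equation}
By Young's inequality, $\Theta\le Y+CM^3$, so the first inequality implies $Z'\le-\frac2pZY+CM^4$. Since $|s|\le M^{-3}$, integration and the Cauchy-Schwarz inequality give
\[
\int_s^{t_*}ZY\,dt\le CM\qquad\text{and}\qquad\int_s^{t_*}\Theta\,dt\le C.
\]
As $N^\gamma\le Y$, \eqref{eq:odes} implies $(\log N)'\le2\Theta$. Hence $N\le CN(s)\le CM^2/\cH(s)$. The second inequality in~\eqref{eq:odes} now yields
\[
\log\cH(t)\ge\log\cH(s)-CN(s)\ge-CM^2/\cH(s),
\]
as desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onescale}]
Let $\epsilon=\exp(-M^{C_*})$, with $C_*$ to be fixed. The constants $C$ below do not depend on $C_*$. Set
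\[
L=\epsilon^{-1/2},\qquad\vartheta=\theta-\theta_L,\qquad b=u-K\vartheta.
\]
Lemma~\ref{lem:largescales} gives $\omega(L)\le M^C$, and Lemma~\ref{lem:forward} gives $\omega(\rho)\le M^C(1+\rho)^\alpha$. By~\eqref{eq:gradu},
\[
\nabla b=G*\nabla\nabla^\perp\theta_L+(\nabla\nabla^\perp\Gamma)*\theta.
\]
Therefore, for some $M_2=M^C$, we have on $\R^2\times[-1,0]$
\begin{equation}
\label{eq:M2}
\norm{\vartheta}_{L^\infty}+\norm{\nabla b}_{L^\infty}\le M_2,\qquad\norm{\nabla\theta_L}_{L^\infty}\le M_2\epsilon^{1/2}.
\end{equation}

Suppose that $[\theta(0)]_\beta>2$. Proposition~\ref{pro:persistence}, with $\tau=\min(\tau_0,M_2^{-3})$, provides $r,\mu\in[M^{-C},1]$ and $(x_0,s)\in\R^2\times[-\tau,0]$ with $|\nabla\theta_r(x_0,s)|>\mu$. If $C_*$ is large, then~\eqref{eq:M2} gives $|\nabla\vartheta_r(x_0,s)|\ge\mu/2$.

Let $x_0(t)$ be the trajectory of $b$ through $(x_0,s)$. We replace $\vartheta$ and $F$ by their translates by $x_0(t)$, and $b$ by $b(\cdot+x_0(t),t)-x_0'(t)$. By~\eqref{eq:highpass}, Proposition~\ref{pro:backward} then applies, with $M_2$ in place of $M$ and $\delta=M^C\epsilon^{\gamma/2}$. At time $s$,
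\[
\mu/2\le\norm{w^{-1}\nabla\eta^r}_{H^1}\cH(s)^{1/2}\le Cr^{-3}\cH(s)^{1/2},
\]
so $\cH(s)\ge M^{-C}$. At time zero, $|\vartheta|\le\osc(\theta(0),L)\le2\epsilon L$, so $\cH(0)\le C\epsilon$. Thus~\eqref{eq:backward} implies
\[
M^C\epsilon^\gamma\ge\exp(-M^C),
\]
which is false for all $M\ge2$ once $C_*$ is large enough.
\end{proof}

We now return to a solution as in Proposition~\ref{pro:continuation} with $T^*<\infty$. The $L^2$ bound on $\theta$ and $u$ implies that $\p_t\theta_r$ is bounded on $\R^2\times[0,T^*[$ for each $r>0$. Hence $\theta(t)$ has a weak limit $\theta(T^*)$ in $L^2$, and $\theta_r(t)\to\theta_r(T^*)$ uniformly.

\begin{theorem}
\label{thm:holder}
Let $\theta$ be as in Theorem~\ref{thm:blowup}. Suppose that $[\theta(t_k)]_\alpha\le M$ for some $M\ge2$ and a sequence $t_k\uparrow T^*$. Then, for every $k$,
\begin{equation}
\label{eq:trace}
\osc(\theta(T^*),R_k)\ge\epsilon(M)R_k^{\alpha},\qquad R_k=(T^*-t_k)^{1/\gamma}.
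\end{equation}
\end{theorem}

\begin{proof}
Fix a regular time $t<T^*$ and zoom out to a scale $R$ with $R^\gamma\le t$. That is, consider
\[
\widetilde\theta(x,s)=R^{-\alpha}\theta(Rx,t+R^\gamma s),\qquad-1\le s\le0.
\]
By~\eqref{eq:leray}, $[\widetilde\theta(0)]_\beta>2$ as soon as $R^\gamma\ge C_1(T^*-t)$, where $C_1$ depends only on $\gamma$. Theorem~\ref{thm:onescale} therefore shows that
\begin{equation}
\label{eq:zoomout}
C_1(T^*-t)\le R^\gamma\le t\ \text{ and }\ [\theta(t-R^\gamma)]_\alpha\le M\quad\Longrightarrow\quad\osc(\theta(t),R)>\epsilon(M)R^\alpha.
\end{equation}
Take $t=t_j$ and $R^\gamma=t_j-t_k$, with $j$ large. Since $|\theta(t_j)-\theta_r(t_j)|\le Mr^\alpha$, we have $\theta(t_j)\to\theta(T^*)$ uniformly. Letting $j\to\infty$, so that $R\uparrow R_k$, proves~\eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
By~\eqref{eq:embeddings}, we may assume that $X=\dot B^\alpha_{\infty,q}$.

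\textbf{The limit}. Suppose that $\norm{\theta(t_k)}_X$ is bounded for some $t_k\uparrow T^*$. Then Theorem~\ref{thm:holder} applies, and $\theta(t_k)\to\theta(T^*)$ uniformly. By Fatou's lemma and~\eqref{eq:besov}, $\theta(T^*)\in X$. Hence $\osc(\theta(T^*),R)=o(R^\alpha)$ as $R\to0$, contrary to~\eqref{eq:trace}.

\textbf{The rate}. Let $M(t)=2+\sup_{0\le s\le t}\big([\theta(s)]_\alpha+\norm{\theta(s)}_X\big)$. For $t$ near $T^*$, we integrate~\eqref{eq:zoomout} over all admissible scales $R$ and obtain
\[
M(t)^q\ge\norm{\theta(t)}_X^q\ge\frac{\exp(-qM(t)^{C_*})}\gamma\log\frac t{C_1(T^*-t)}.
\]
Thus $\log\log\frac1{T^*-t}\le3qM(t)^{C_*}$ for $t$ near $T^*$. This implies~\eqref{eq:rate} with $c=1/(2C_*)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:liouville}}

We prove a more general statement, modeled on~\cite[Theorem 4.1]{AB}.

\begin{theorem}[Liouville theorem]
\label{thm:generalliouville}
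Let $M\ge2$, and let $\theta$ be a classical solution on $]-\infty,0]$ with $[\theta(t_k)]_\alpha\le M$ for a sequence $t_k\downarrow-\infty$. If
\begin{equation}
\label{eq:growth}
\limsup_{R\to\infty}R^{-\alpha}\osc(\theta(0),R)<\epsilon(M),
\end{equation}
then $\nabla\theta\equiv0$.
\end{theorem}

\begin{proof}
Zoom out by the factors $\lambda_k=|t_k|^{1/\gamma}$. The functions $\theta^{(\lambda_k)}$ are classical solutions on $[-1,0]$ with $[\theta^{(\lambda_k)}(-1)]_\alpha\le M$. By~\eqref{eq:growth}, $\osc(\theta^{(\lambda_k)}(0),1)\le\epsilon(M)$ for large $k$. Theorem~\ref{thm:onescale} gives
\[
|t_k|^{1/2}[\theta(0)]_\beta=[\theta^{(\lambda_k)}(0)]_\beta\le2,
\]
so $\theta(0)$ is constant. Next, we apply Lemma~\ref{lem:largescales} to $\theta^{(\lambda_k)}$ with $\epsilon=0$. It shows that $\theta(t)$ is bounded for each $t<0$. Hence~\eqref{eq:growth} holds at every time, and the argument above applies with any final time.
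\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Choose $t_k\downarrow-\infty$ along which the $\dot B^\alpha_{\infty,q}$ seminorm is bounded. Since $q<\infty$, we have $\osc(\theta(t_1),R)=o(R^\alpha)$ as $R\to\infty$. By Theorem~\ref{thm:generalliouville}, $\nabla\theta=0$ for $t\le t_1$. Lemma~\ref{lem:forward}(ii), with $N\to0$, extends this to all later times.
\end{proof}

We end with some comments on the scope of the results.

\begin{remark}
Suppose that a classical solution on $]-\infty,0[$ is discretely self-similar, that is, $\theta^{(\lambda)}=\theta$ for some $\lambda>1$. Then $[\theta(t)]_\alpha$ is constant along $t_k=-\lambda^{k\gamma}$. By Theorem~\ref{thm:generalliouville}, the solution is trivial if $\osc(\theta(-1),R)=o(R^{1-\gamma})$ as $R\to\infty$, and in particular if its profile is bounded. Profiles growing exactly like $|x|^{1-\gamma}$ are not excluded.

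Smooth periodic solutions are classical in the sense of Definition~\ref{def:classical}, so Theorem~\ref{thm:onescale} applies to them with constants independent of the period.

Proposition~\ref{pro:backward} uses two positive quadratic invariants of different order. The three-dimensional Navier-Stokes equations with fractional dissipation have only one, and our argument does not address them.
\end{remark}

\end{document}
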